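\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Sedentariness in Cayley graphs of odd order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cayley graph, Quantum walk, Sedentary vertex, Integral graph, Tournament}
\subjclass[2020]{Primary 05C25; Secondary 05C50, 81P45, 15A15}

\begin{abstract}
Let $U(t)=\exp(\ii tA)$, where $A$ is the adjacency matrix of a graph on $n$
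vertices. The graph is sedentary if the diagonal entries of $U(t)$ stay bounded
away from zero. Meagher, Monterde and Nguyen proved that every integral Cayley
graph on a group of odd order has this property, using representation theory
and algebraic number theory, and they made the result explicit using resultants.
We give a proof by elementary linear algebra. It applies twice the fact that an
integer matrix congruent to the identity modulo $2$ is invertible. The same
argument improves their lower bound from $n^{-2n}(2n)^{-(2n+1)/2}$ to
$(n+1)^{-1}n^{-(n+1)}$, and it covers every integral graph with a
vertex-transitive group of automorphisms of odd order. We also give a short
proof of their result on prime divisors of the eigenvalues of integral normal
Cayley graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite simple graph with $n$ vertices and adjacency matrix
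$A$. The \emph{continuous quantum walk} on $\Gamma$ evolves according to
\[
U(t)=e^{\ii tA},\qquad t\in\R,
\]
and a walk started at vertex $u$ is found there at time $t$ with probability
$|U(t)_{u,u}|^2$. Given $C>0$, we call $\Gamma$ \emph{$C$-sedentary} if
\[
|U(t)_{u,u}|\geq C\quad\text{for every vertex $u$ and every $t\in\R$},
\]
and \emph{sedentary} if this holds for some $C>0$. The notion goes back to
Godsil \cite{Godsil} and was developed by Monterde \cite{Monterde}.

A graph is \emph{integral} if its eigenvalues are integers. Meagher, Monterde
and Nguyen \cite[Theorem 6.3]{MMN} showed that every integral Cayley graph on a
group of odd order is sedentary. Their estimate \cite[Theorem 5.18]{MMN} allows
one to take
\begin{equation}\label{eq:old}
C=\frac{1}{n^{2n}(2n)^{(2n+1)/2}}.
\end{equation}
Theirs is the only earlier proof that we know, and it has three parts. First,
all eigenvalues other than the valency are shown to have even multiplicity, by
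decomposing the spectrum along irreducible representations and using
Frobenius--Schur theory. Second, sedentariness is reduced by periodicity to the
absence of roots of a polynomial on the unit circle. Such roots are excluded by
an argument about units in a ring of algebraic integers, or by Gauss's lemma.
Third, \eqref{eq:old} is derived from a B\'ezout identity for this polynomial
and its reciprocal, whose coefficients are estimated using resultants and
Hadamard's inequality.

We keep from \cite{MMN} the plan of passing through even multiplicities, but
replace these tools by two integer matrices, each congruent to $I$ modulo $2$.
The first is $I+2T$, where $T$ is the adjacency matrix of a tournament on the
group. An eigenvalue other than the valency with odd multiplicity would make it
singular. The second records the multiplicities. A zero of $U(t)_{u,u}$ would
put $(1,\cos t,\cos 2t,\ldots)^T$ in its kernel, and Cramer's rule turns this
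observation into a lower bound.

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:integ}, we use the
second matrix to bound $|U(t)_{u,u}|$ in integral walk-regular graphs
(Theorem~\ref{thm:bound}). In Section~\ref{sec:cayley}, we use the first to
obtain even multiplicities (Theorem~\ref{thm:even}) and deduce the main result
(Theorem~\ref{thm:main}). Section~\ref{sec:mod} is independent of these two
sections and treats the divisibility result of \cite{MMN}
(Theorem~\ref{thm:gcd}). We close with two questions in
Section~\ref{sec:future}. No result of \cite{MMN} is used in our proofs.

\section{Preliminaries}\label{sec:pre}

We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and
the all-ones vector. The set of distinct eigenvalues of $A$ is $\sigma(\Gamma)$,
and $m_\lambda$ is the multiplicity of $\lambda\in\sigma(\Gamma)$.

Suppose $\Gamma$ is regular with valency $d$, so that $A\one=d\one$. For a real
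unit vector $\x$, the number $\x^T(dI-A)\x$ is the sum of $(x_u-x_v)^2$ over the
edges $uv$. The same sum over all unordered pairs of vertices is
$n-(\one^T\x)^2\leq n$. Hence the \emph{spread} $s=d-\min\sigma(\Gamma)$
satisfies
\begin{equation}\label{eq:spread}
0\leq d-\lambda\leq s\leq n\quad\text{for all $\lambda\in\sigma(\Gamma)$}.
\end{equation}

We call $\Gamma$ \emph{walk-regular} if every power of $A$ has constant
diagonal. Then $\Gamma$ is regular and $U(t)$ also has constant diagonal, so
\begin{equation}\label{eq:trace}
n\,U(t)_{u,u}=\tr U(t)=\sum_{\lambda\in\sigma(\Gamma)}m_\lambda e^{\ii\lambda t}.
\end{equation}
For $g\in\Aut(\Gamma)$, let $P_g$ be the permutation matrix with
$P_g\be_v=\be_{g(v)}$, where the $\be_v$ are the standard basis vectors. It
commutes with $A$, and $P_g^T=P_{g^{-1}}$. Since $P_g$ commutes with every power
of $A$, vertex-transitive graphs are walk-regular.

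The following is all that we need about determinants.

\begin{lem}\label{lem:det}
Let $X$ be a square integer matrix.
\begin{enumerate}
\item If $X\equiv I\pmod q$ for an integer $q\geq2$, then $|\det X|\geq1$.
\item We have $|\det X|\leq\prod_j\sum_k|X_{j,k}|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $\det X$ is an integer congruent to $1$ modulo $q$. In (2), the expanded
product contains the absolute value of each term of the Leibniz formula for
$\det X$.
\end{proof}

\section{Integral graphs}\label{sec:integ}

Our first theorem derives sedentariness, with an explicit constant, from a
congruence on the multiplicities.

\begin{thm}\label{thm:bound}
Let $\Gamma$ be an integral walk-regular graph with $n$ vertices, valency $d$
and spread $s$. Suppose that, for some integer $q\geq2$, we have
$m_d\equiv1\pmod q$ and $m_\lambda\equiv0\pmod q$ for all $\lambda\neq d$. Then,
for every vertex $u$ and every $t\in\R$,
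\begin{equation}\label{eq:new}
|U(t)_{u,u}|\geq\frac{1}{(s+1)\,n^{s+1}}\geq\frac{1}{(n+1)\,n^{n+1}}.
\end{equation}
\end{thm}

\begin{proof}
Define a matrix $M$ with rows and columns indexed by $\{0,1,\ldots,s\}$ by
\[
M_{j,k}=\sum_{\substack{\lambda\in\sigma(\Gamma)\\ |j-(d-\lambda)|=k}}m_\lambda .
\]
As $j$ and $d-\lambda$ both belong to $\{0,1,\ldots,s\}$, so does
$|j-(d-\lambda)|$. Thus each eigenvalue contributes to exactly one entry in each
row, and every row sums to $n$. Modulo $q$, only $\lambda=d$ contributes, and it
does so at $k=j$. Hence $M\equiv I\pmod q$, and $|\det M|\geq1$ by
Lemma~\ref{lem:det}(1).

Let $\bc=(1,\cos t,\ldots,\cos st)^T$. Since cosine is even, \eqref{eq:trace}
gives
\[
(M\bc)_j=\sum_{\lambda\in\sigma(\Gamma)}m_\lambda\cos\big((j-d+\lambda)t\big)
=n\operatorname{Re}\big(e^{\ii(j-d)t}\,U(t)_{u,u}\big).
\]
Let $D_j$ be the cofactor of $M$ at position $(j,0)$, so that $|D_j|\leq n^s$ by
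Lemma~\ref{lem:det}(2). The initial entry of $\bc$ is $1$, and so Cramer's rule
reads $\det M=\sum_jD_j(M\bc)_j$. Therefore
\[
1\leq|\det M|\leq\sum_{j=0}^{s}|D_j|\,|(M\bc)_j|
\leq(s+1)\,n^{s}\cdot n\,|U(t)_{u,u}|.
\]
The second inequality in \eqref{eq:new} follows from \eqref{eq:spread}.
\end{proof}

\begin{expl}\label{ex:k3}
For $K_3$, we have $d=2$, $s=3$, $m_2=1$ and $m_{-1}=2$. Here
\[
M=\begin{pmatrix}1&0&0&2\\0&1&2&0\\0&2&1&0\\2&0&0&1\end{pmatrix},
\qquad \det M=9,\qquad (D_0,D_1,D_2,D_3)=(-3,0,0,6).
\]
With these exact values, the proof gives $|U(t)_{u,u}|\geq1/3$. Equality holds
at $t=\pi/3$.
\end{expl}

\begin{rem}
Theorem~\ref{thm:bound} contains Theorems 5.12 and 5.18 of \cite{MMN}, which
concern the case $m_d=1$. The bound \eqref{eq:new} improves on \eqref{eq:old},
because $n^{n+1}\leq n^{2n}$ and $n+1<(2n)^{(2n+1)/2}$. The ideas of reducing
modulo $q$ and of applying Cramer's rule both appear in \cite{MMN}, where the
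latter is used for a Sylvester matrix of order $2s$. Apart from its initial
column, $M$ is the sum of a Toeplitz and a Hankel matrix. Such matrices are
classical in Jury's form of the Schur--Cohn test for locating roots relative to
the unit circle \cite{Jury}.
\end{rem}

\section{Cayley graphs}\label{sec:cayley}

Let $G$ be a finite group, and let $S\subseteq G\setminus\{1\}$ be closed under
inversion. In the \emph{Cayley graph} $\Gamma(G,S)$, the vertices are the
elements of $G$, and $x$ is adjacent to $y$ when $x^{-1}y\in S$. Left
multiplication identifies $G$ with a vertex-transitive subgroup of
$\Aut(\Gamma(G,S))$. We need nothing else about Cayley graphs in this section,
so we work with vertex-transitive groups in general.

\begin{thm}\label{thm:even}
Let $\Gamma$ be a graph with valency $d$ and a vertex-transitive group
$G\leq\Aut(\Gamma)$ of odd order. Then $m_d$ is odd, and $m_\lambda$ is even for
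every eigenvalue $\lambda\neq d$.
\end{thm}

\begin{proof}
As $|G|$ is odd, the nonidentity elements of $G$ fall into pairs $\{g,g^{-1}\}$
with $g\neq g^{-1}$. Choose one element from each pair, and let $T$ be the sum
of the matrices $P_g$ over the chosen elements. Exactly $|G|/n$ elements of $G$
send any given vertex to any given vertex, so
\begin{equation}\label{eq:tour}
I+T+T^T=\sum_{g\in G}P_g=\frac{|G|}{n}\,J.
\end{equation}
Fix $\lambda\in\sigma(\Gamma)$ and let
\[
W=\{\x\in\R^n: A\x=\lambda\x,\ \one^T\x=0\}.
\]
Since $\one$ is an eigenvector for $d$, the dimension of $W$ is $m_d-1$ if
$\lambda=d$, and $m_\lambda$ otherwise. So we must show that $\dim W$ is even.

Every $P_g$ maps $W$ into itself, and hence so does $T$. If $\dim W$ were odd,
then $T$ would have a real eigenvalue $\theta$ with a unit eigenvector
$\x\in W$. As $J\x=\zero$, equation \eqref{eq:tour} would give
\[
0=\x^T(I+T+T^T)\x=1+2\theta,
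\]
and so $(I+2T)\x=\zero$. This contradicts Lemma~\ref{lem:det}(1).
\end{proof}

\begin{rem}
For Cayley graphs, Theorem~\ref{thm:even} is \cite[Theorem 6.2]{MMN}. The
statement reflects Burnside's theorem that a group of odd order has no
nontrivial real-valued irreducible character (see \cite[\S13.2]{Serre}). In the
Cayley case, \eqref{eq:tour} says that $T$ is the adjacency matrix of a
tournament. The quadratic form computation above is standard for such matrices
\cite{BG}, and the last step is a form of the known fact that $T-T^T$ has
nullity one for a tournament of odd order \cite{MB}.
\end{rem}

The main result now follows. It does not require $\Gamma$ to be connected.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an integral Cayley graph on a group of odd order or, more
generally, an integral graph with a vertex-transitive group of automorphisms of
odd order. If $\Gamma$ has $n$ vertices and spread $s$, then it is
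$C$-sedentary with
\[
C=\frac{1}{(s+1)\,n^{s+1}}\geq\frac{1}{(n+1)\,n^{n+1}}.
\]
\end{thm}

\begin{proof}
The graph is walk-regular, and by Theorem~\ref{thm:even} it satisfies the
hypothesis of Theorem~\ref{thm:bound} with $q=2$.
\end{proof}

\begin{cor}\label{cor:pk}
If $p$ is an odd prime, then every integral vertex-transitive graph on $p^k$
vertices is sedentary.
\end{cor}

\begin{proof}
Let $G=\Aut(\Gamma)$, let $H$ be a Sylow $p$-subgroup of $G$, and let $G_v$ and
$H_v$ be the stabilizers of a vertex $v$. Then $p^k=[G:G_v]$ divides
$[G:H_v]=[G:H][H:H_v]$, so it divides the orbit size $[H:H_v]$. Thus $H$ is
vertex-transitive, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Modular properties of eigenvalues}\label{sec:mod}

The graph $\Gamma(G,S)$ is \emph{normal} if $S$ is closed under conjugation.
Suppose it is integral and normal, with $S\neq\varnothing$. \'Arnad\'ottir and
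Godsil \cite{AG} proved that it has an odd eigenvalue when $|G|$ is odd. In
\cite[Corollary 8.8]{MMN}, the Jacobson radical of $\mathbb{F}_p[G]$ is used to
show that, for each prime $p\nmid|G|$, some eigenvalue is not divisible by $p$.
Both statements follow from the next theorem. Its proof uses the trace method of
Benson \cite{Benson}; see also \cite{DKW}.

\begin{thm}\label{thm:gcd}
If $\Gamma(G,S)$ is integral and normal, and $S\neq\varnothing$, then the
greatest common divisor $k$ of its eigenvalues divides $|G|$.
\end{thm}

\begin{proof}
Take $g\in S$. For every $x\in G$ we have $x^{-1}gx\in S$, so $x$ is adjacent to
$gx$. Hence $\tr(AP_g)=|G|$. The matrix $P_g$ preserves the $\lambda$-eigenspace
of $A$ and has finite order, so its trace $\tau_\lambda$ on that space is a sum
of roots of unity. The rational number
$|G|/k=\sum_\lambda(\lambda/k)\tau_\lambda$ is therefore an algebraic integer,
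and so it is an integer.
\end{proof}

\section{Future work}\label{sec:future}

We do not know how far \eqref{eq:new} is from the truth. The transition matrix
of a Cartesian product is the Kronecker product of those of its factors. So, by
Example~\ref{ex:k3}, the best constant for a Cartesian power of $K_3$ on $n$
vertices is $1/n$. Does Theorem~\ref{thm:main} hold with $C=n^{-a}$ for some
absolute constant $a$?

Corollary~\ref{cor:pk} suggests a second question. Is every integral
vertex-transitive graph with an odd number of vertices sedentary?
Theorem~\ref{thm:bound} alone cannot settle this, since the line graph of $K_6$
has $15$ vertices and eigenvalue multiplicities $1$, $5$ and $9$.

\bigskip

\noindent\textbf{AI Usage Declaration.}
The text and proofs of this paper were produced by an AI system.

\end{document}
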